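\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\kb}{\bar\kappa}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Constrained curvature flows on Hadamard surfaces]
{Constrained curvature flows on Hadamard surfaces:\\ global existence, confinement and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the area- and length-preserving curvature flows of a convex curve exist for all time on every Hadamard surface. If the Gauss curvature $K$ is bounded below, the oscillation of the curvature of the curve tends to zero. If $K$ tends to a limit from above at infinity, the curve stays in a compact set; no symmetry is needed for this. On a rotationally symmetric surface with non-increasing $K$, every convex curve converges to a geodesic circle. For strictly decreasing $K$ the circle is centered at the pole and the convergence is exponential, which eliminates the second alternative in a dichotomy of Albert-Nicl\`os and Cabezas-Rivas. We also show that curves do escape when $K$ is increasing, and that on a pinched Hadamard surface the curvature of the curve may have no limit.
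\end{abstract}

\keywords{Constrained curvature flow; Hadamard surface; reverse isoperimetric inequality}
\subjclass[2020]{53E10, 35K93, 35B40}
\maketitle

\section{Introduction and statement of main results}

Let $(\cM,g)$ be a \emph{Hadamard surface}, that is, a smooth, complete and simply connected surface with Gauss curvature $K\le0$. We consider smooth families of embeddings $\gamma:\Sp\times[0,\cT)\to\cM$ which solve
\begin{equation}\label{flow}
\partial_t\gamma=(h(t)-\kappa)N,\qquad
h(t)=\frac{\int\kappa^{1+\alpha}\,ds}{\int\kappa^{\alpha}\,ds},\qquad \alpha\in\{0,1\}.
\end{equation}
The curve $\Gamma_t=\gamma(\Sp,t)$ has outer unit normal $N$, curvature $\kappa$ and length $L$, and it bounds a closed disc $\Omega_t$ of area $A$. It is \emph{convex} if $\kappa\ge0$. The flow preserves $A$ when $\alpha=0$ and $L$ when $\alpha=1$. We write $L_0,A_0$ for the initial values, and $\cT$ for the maximal time up to which the solution is smooth and embedded. We say that a solution \emph{escapes to infinity} if each compact set is disjoint from $\Omega_t$ for all large $t$. Convergence of convex curves means convergence of their radial functions about an interior point of the limit.

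Albert-Nicl\`os and Cabezas-Rivas \cite[Theorem 1.1]{ACR} studied \eqref{flow} under the pinching condition $-b^2\le K\le-a^2<0$. They showed that convex curves become strictly convex and flow forever, and that $\kappa$ subconverges to a constant when $\nabla K$ and $\nabla^2K$ are bounded along the flow. For $\alpha=0$, on a rotationally symmetric surface whose curvature decreases with the distance to the pole, they obtained a dichotomy: the solution converges to a circle about the pole, or it drifts to infinity along a sequence of times. They excluded the drift under an additional inequality between $A_0$ and $L_0$.

We show that this drift never happens, and that what prevents it is the behaviour of $K$ at infinity rather than the symmetry. We also remove the pinching from the existence theory and the derivative bounds from the asymptotics.

\begin{thm}\label{main}
Let $\cM$ be a Hadamard surface and $\alpha\in\{0,1\}$. The solution of \eqref{flow} starting at any smooth, closed, embedded and convex curve has the following properties.
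\begin{enumerate}
\item[(1)] $\Gamma_t$ is strictly convex for $t>0$.
\item[(2)] $\cT=\infty$.
\item[(3)] If $K$ is bounded below, then $h$ stays in a compact subset of $(0,\infty)$ and $\max_{\Gamma_t}|\kappa-h|\to0$ as $t\to\infty$.
\item[(4)] Suppose that $K\to-\infty$ at infinity, or that for some $b\ge0$
\begin{equation}\label{infty}
K\to-b^2\ \text{at infinity}\qquad\text{and}\qquad K\ge-b^2\ \text{outside a compact set.}
\end{equation}
Then the solution stays in a compact set. Every sequence $t_j\to\infty$ has a subsequence along which $\Gamma_t$ converges in $C^\infty$ to an embedded curve of constant curvature. If $g$ is real analytic, the whole flow converges.
\item[(5)] Suppose that $\cM$ is rotationally symmetric and that $K$ is a non-increasing function of the distance to the pole. Then $\Gamma_t$ converges in $C^\infty$ to a geodesic circle, which is centered at the pole or bounds a disc on which $K$ is constant. If $K$ is strictly decreasing, then $\Gamma_t$ converges exponentially fast, in every $C^m$, to the circle about the pole with area $A_0$ (if $\alpha=0$) or length $L_0$ (if $\alpha=1$).
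\end{enumerate}
\end{thm}

In the proofs of (3)--(5), convexity of the initial curve is used only through (2). These statements therefore hold for every embedded solution with $\cT=\infty$.

Our second result shows that the inequality in \eqref{infty} cannot be dropped. It also shows that (3) cannot be improved to the convergence of $\kappa$ to a constant, even under the hypotheses of \cite{ACR}.

\begin{thm}\label{sharp}
\begin{enumerate}
\item[(a)] Let $\cM$ be a rotationally symmetric Hadamard surface on which $K$ is a strictly increasing function of the distance to the pole, and let $A_0>0$. For both flows, every geodesic circle of area $A_0$ whose center is far enough from the pole escapes to infinity.
\item[(b)] For each $\delta>0$ there are a Hadamard surface with $|K+1|\le\delta$ and all covariant derivatives of $K$ bounded, and a convex solution of the area-preserving flow on it, such that $h(t)$ has no limit as $t\to\infty$.
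\end{enumerate}
\end{thm}

The main tool is a reverse isoperimetric inequality (Proposition \ref{reverse}). If $\kappa$ is close to its mean $\kb$ and $K$ lies slightly above $-b^2$, then
\begin{equation}\label{key}
L^2-4\pi A-b^2A^2\le C\int(\kappa-\kb)^2\,ds .
\end{equation}
For a solution that leaves every compact set, the left side is non-negative by Bol's inequality. Then \eqref{key} acts as a \L ojasiewicz inequality at infinity. It forces the total area swept by the curve to be finite, which is a contradiction.

We do not decide whether a bounded solution must converge when the metric is neither analytic nor as in (5), nor whether $\kappa-h\to0$ when $K$ is unbounded below along the flow.

\subsection*{Relation to earlier work}
In the Euclidean plane, convex curves converge to circles by Gage \cite{Gage86} for $\alpha=0$ and by Ma and Zhu \cite{MZ} for $\alpha=1$. Gao and Pan \cite{GP} treated planar embedded solutions of Gage's flow that exist for all time. Convex curves in the hyperbolic plane were treated by Wei and Yang \cite{WY}, after the work on hypersurfaces of Huisken \cite{Hu} and of Cabezas-Rivas and Miquel \cite{CM}. For variable ambient curvature, Alikakos and Freire \cite{AF} analysed the motion of small, almost round hypersurfaces. The closest work, and the only one we know that treats arbitrary convex curves in variable curvature, is \cite{ACR}.

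Several of our techniques are borrowed. For $K\equiv0$, \eqref{key} is a local form of Gage's inequality $\int\kappa^2ds\ge\pi L/A$ \cite{Gage83}, and we prove it by an expansion in the manner of Fuglede \cite{Fu}. The curvature bound uses Tso's function \cite{Tso} and an inner barrier, as in \cite{CM,ACR}. Convergence from a gradient inequality is Simon's method \cite{Si}; see \cite{HSS} for a recent application to curve shortening on analytic surfaces. Reflection arguments for flows appear in \cite{CG}. The study of constant curvature curves on surfaces of revolution through their period is due to Ritor\'e \cite{Ri}; see also Morgan, Hutchings and Howards \cite{MHH}.

\subsection*{Organization of the paper}
Section \ref{s:basic} recalls the evolution equations, and Section \ref{s:lower} studies global solutions under a lower bound on $K$. Section \ref{s:geom} does not involve the flow and contains the proof of \eqref{key}. Parts (1)--(3) of Theorem \ref{main} are proved in Section \ref{s:exist}, part (4) in Section \ref{s:conf} and part (5) in Section \ref{s:rot}. Theorem \ref{sharp} is proved in Section \ref{s:ex}.

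\section{Basic properties of the flow}\label{s:basic}

Let $T$ be the unit tangent, so that $\nabla_TT=-\kappa N$. Put $F=h-\kappa$ and $\Box=\partial_t-\partial_s^2$. We use the standard short time existence and uniqueness, and the standard formulas (see \cite[Section 2]{ACR})
\begin{equation}\label{evol}
\partial_t\,ds=\kappa F\,ds,\qquad \nabla_tN=\kappa_sT,\qquad \Box\kappa=-(\kappa^2+K)F,
\end{equation}
together with $L'=\int\kappa F\,ds$ and $A'=\int F\,ds$. Set
\[
\kb=\frac1L\int\kappa\,ds,\qquad E=\int(\kappa-\kb)^2ds .
\]
By Gauss--Bonnet, $\kb L=2\pi-\int_\Omega K\ge2\pi$. Since $\int\kappa^2ds=\kb^2L+E$, we get
\begin{equation}\label{mono}
h=\kb+\frac{\alpha E}{\kb L}>0,\qquad L'=-(1-\alpha)E,\qquad A'=\frac{\alpha E}{\kb}.
\end{equation}
The isoperimetric inequality of Weil and Bol (see \cite{Os}) states that, for $c\ge0$,
\begin{equation}\label{bol}
K\le-c^2\ \text{on the disc }\Omega\quad\Longrightarrow\quad \Delta_c:=L^2-4\pi A-c^2A^2\ge0 .
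\end{equation}
Therefore, along the flow,
\begin{equation}\label{bounds}
A_0\le A\le \frac{L_0^2}{4\pi},\qquad \sqrt{4\pi A_0}\le L\le L_0,\qquad \operatorname{diam}\Omega_t\le \frac{L_0}2 .
\end{equation}
The next lemma is the usual induction, applying the maximum principle to $(\partial_s^m\kappa)^2+\Lambda(\partial_s^{m-1}\kappa)^2$; see \cite[Proposition 3.4]{ACR}.

\begin{lemma}\label{higher}
If a solution on $[0,\cT)$, $\cT\le\infty$, stays in a compact set and has bounded curvature, then each $\partial_s^m\kappa$ is bounded on $[0,\cT)$.
\end{lemma}

Below, $c$ and $C$ denote positive constants, independent of time, which may change from line to line.

\section{Results under a lower bound on the Gauss curvature}\label{s:lower}

A \emph{global solution} is an embedded solution with $\cT=\infty$, convex or not. By \eqref{mono} and \eqref{bounds}, $L$ and $A$ then have limits $L_\infty$ and $A_\infty$, and
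\[
f(t):=(L(t)-L_\infty)+(A_\infty-A(t))
\]
decreases to $0$. Integral estimates allow us to avoid differentiating $K$.

\begin{thm}\label{asym}
Consider a global solution such that $K$ is bounded below on $\bigcup_t\Omega_t$. Then $2\pi/L_0\le\kb\le C$ and $f'\le-cE$. Moreover $\max|\kappa-\kb|\to0$ and $h-\kb\to0$. For large $t$, the curve $\Gamma_t$ is strictly convex and $\int|F|\,ds\le C\sqrt E$.
\end{thm}

\begin{proof}
The bounds on $\kb$ follow from Gauss--Bonnet and \eqref{bounds}. Then \eqref{mono} gives $f'\le-cE$, so $\int_0^\infty E\,dt<\infty$.

Let $u=\kappa-\kb$, $m=\max|u|$, $E_1=\int\kappa_s^2ds$ and $E_2=\int\kappa_{ss}^2ds$. As $u$ has a zero,
\[
m^2\le2\sqrt{EE_1},\qquad E_1\le\sqrt{EE_2},\qquad E_1\le (L_0/2\pi)^2E_2 .
\]
We have $F=(h-\kb)-u$ with $0\le h-\kb\le E/2\pi$. Thus, at any time with $E\le1$,
\[
\|F\|_{L^2}\le C\sqrt E,\qquad |\kappa^2+K|+|\kappa F|\le C(1+m^2).
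\]
At such a time, \eqref{evol} and Young's inequality give
\begin{align*}
E'&=-2E_1-2\int u(\kappa^2+K)F\,ds+\int\kappa Fu^2ds\\
&\le-2E_1+CE+CE^{3/2}E_1^{1/2}\le CE .
\end{align*}
Given $\varepsilon\in(0,1)$, choose $t_0$ with $E(t_0)+C\int_{t_0}^\infty E\,dt<\varepsilon$. Then $E$ cannot reach $\varepsilon$ after $t_0$. Hence $E\to0$.

For large $t$ we have $E\le1$ and so $m^2\le2E_2^{1/4}$. Integrating by parts,
\begin{align*}
E_1'&=-2E_2+2\int\kappa_{ss}(\kappa^2+K)F\,ds-\int\kappa F\kappa_s^2\,ds\\
&\le-2E_2+C\sqrt E\,\big(E_2^{1/2}+E_2^{3/4}\big)\le-E_2+CE\le-cE_1+CE .
\end{align*}
So $E_1\to0$ and $m\to0$. The remaining claims follow.
\end{proof}

\section{Geometric properties of Hadamard surfaces}\label{s:geom}

\subsection{Balls and convex domains}
In polar coordinates about a point $p$ we have $g=dr^2+J(r,\theta)^2d\theta^2$, where $J_{rr}=-KJ$, $J(0,\theta)=0$ and $J_r(0,\theta)=1$. An embedded closed curve with $\kappa\ge0$ bounds a geodesically convex set $\Omega$, and it is a graph $r=\rho(\theta)$ about any interior point. An \emph{incenter} is the center of a largest ball contained in $\Omega$.

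\begin{lemma}\label{convex}
Let $\Gamma=\partial\Omega$ be a convex curve.
\begin{enumerate}
\item[(a)] The inradius of $\Omega$ is at least $A/L$.
\item[(b)] If $\Omega$ lies in a compact set $\mathcal C$ and contains $B(p,R)$, then $\ip{\partial_r,N}\ge c(\mathcal C,R)>0$ on $\Gamma$.
\item[(c)] If $p$ is an incenter, then for each $\theta_1$ there is a minimum point $\theta_0$ of $\rho$ with $\cos(\theta_0-\theta_1)\ge0$.
\item[(d)] A geodesic ball on which $K\ge-b^2$ satisfies $\Delta_b\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A disc with $K\le0$ and inradius $\rho_-$ satisfies the Bonnesen inequality $\rho_-L\ge A+\pi\rho_-^2$; see \cite[Theorem 6]{Os}.

(b) The geodesic tangent to $\Gamma$ at a point misses the open ball $B(p,R)$. The pairs formed by $p\in\mathcal C$ and a unit vector over $\mathcal C$ with this property form a compact set, and none of these vectors is radial. Also $\ip{\partial_r,N}\ge0$, by convexity.

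(c) Otherwise, by the first variation formula, moving $p$ in the direction $\theta_1$ would increase its distance to $\Gamma$.

(d) This is well known (cf.\ \cite{MJ}). Let $a(r)$ and $\ell(r)$ be the area and perimeter of $B(p,r)$. Then $a'=\ell$ and $\ell'=2\pi-\int_{B(p,r)}K\le2\pi+b^2a$. Hence $(\ell^2-4\pi a-b^2a^2)'\le0$.
\end{proof}

\subsection{A reverse isoperimetric inequality}
We first compare an almost round curve with a geodesic circle. Only radial derivatives of $J$ appear, so no control on $\nabla K$ is needed.

\begin{lemma}\label{taylor}
Let $\Gamma_j=\{r=\rho_j(\theta)\}$ be convex curves, in polar coordinates about points $p_j$ of Hadamard surfaces. Assume that $\rho_j\to R>0$ in $C^1$ and $\kb_j\to k$. Assume also that, uniformly on the annuli $\{\min\rho_j\le r\le\max\rho_j\}$, the triples $(J_j,\partial_rJ_j,\partial_r^2J_j)$ converge to a constant triple $(J_0,kJ_0,J_2)$ with $J_0>0$. Put $\psi=k^2J_0^2-J_0J_2$, and suppose that
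\[
\text{either}\quad\psi<1,\qquad\text{or}\quad\psi=1\ \text{and each $p_j$ is an incenter.}
\]
Let $\ell_j$ be the length of the circle about $p_j$ which encloses area $A_j$. Then $L_j\le\ell_j+CE_j$ for large $j$, with $C$ independent of $j$.
\end{lemma}

\begin{proof}
We omit the index $j$. Let $R'\in[\min\rho,\max\rho]$ be the radius of that circle, and let $v=\rho-R'$. Consider
\[
\mathcal F(\eta)=\int_0^{2\pi}\Big(\sqrt{J(\eta,\theta)^2+\eta'^2}-\kb\int_0^{\eta}J(r,\theta)\,dr\Big)d\theta ,
\]
with the number $\kb$ fixed. The two areas agree, so $\mathcal F(R')-\mathcal F(\rho)=\ell-L$. The first variation satisfies
\[
|d\mathcal F_\rho(v)|=\Big|\int(\kappa-\kb)\,v\,\ip{\partial_r,N}\,ds\Big|\le C\sqrt E\,\|v\|_{L^2}.
\]
Along the segment from $\rho$ to $R'$, the Hessian of the integrand in $(\eta,\eta')$ converges uniformly to $\operatorname{diag}(-\psi/J_0,\,1/J_0)$. By Taylor's formula,
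\begin{equation}\label{tay}
\ell-L\ge-C\sqrt E\,\|v\|_{L^2}+\frac{Q(v)}{2J_0}-o(1)\|v\|_{H^1}^2,\qquad Q(v)=\int_0^{2\pi}(v'^2-\psi v^2)\,d\theta .
\end{equation}
It suffices to show that $Q(v)\ge c\|v\|_{H^1}^2$ for large $j$. Young's inequality then gives $\ell-L\ge-CE$.

Write $v=v_0+v_1+w$, where $v_0$ is the mean, $v_1=a\cos(\theta-\theta_1)$ with $a\ge0$, and $w$ contains the Fourier modes of order at least two. Equality of the areas gives
\[
0=\int_0^{2\pi}\!\!\int_{R'}^{\rho}J\,dr\,d\theta=2\pi J_0v_0+o(1)\|v\|_{L^1},
\]
so $|v_0|=o(1)\|v\|_{L^2}$. This settles the case $\psi<1$.

If $\psi=1$, then $Q(v)\ge\frac35\|w\|_{H^1}^2-2\pi v_0^2$, and it remains to bound $v_1$ by $w$. Take $\theta_0$ from Lemma \ref{convex}(c). Then
\[
v_0-\|w\|_\infty\le v(\theta_0)=\min v\le v(\theta_1+\pi)\le v_0-a+\|w\|_\infty .
\]
Hence $a\le2\|w\|_\infty\le C\|w\|_{H^1}$, as required.
\end{proof}

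\begin{prop}\label{reverse}
Given $b\ge0$ and $A_0,L_0>0$, there are $\varepsilon,C>0$ with the following property. Let $\Gamma=\partial\Omega$ be a convex curve in a Hadamard surface with $A\ge A_0$ and $L\le L_0$. Let $B$ be the smallest closed ball about an incenter which contains $\Omega$. If
\[
|\kappa-\kb|\le\varepsilon\ \text{on }\Gamma\qquad\text{and}\qquad-b^2\le K\le-b^2+\varepsilon\ \text{on }B,
\]
then $\Delta_b\le CE$.
\end{prop}

\begin{proof}
Otherwise there are curves $\Gamma_j$ satisfying the hypotheses with $\varepsilon_j\to0$ and $\Delta_b(\Gamma_j)>jE_j$. Use polar coordinates about their incenters. By Lemma \ref{convex}(a), $A_0/L_0\le r\le L_0/2$ on $\Gamma_j$. Let $S(r)=\sinh(br)/b$, with $S(r)=r$ if $b=0$. By the Jacobi equation, $J_j-S$ and its first two radial derivatives tend to zero uniformly on the balls $B_j$. By Gauss--Bonnet, we may assume that $\kb_j\to k$ and that $L_j$ converges.

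Write $T=\sin\sigma\,\partial_r+\cos\sigma\,J^{-1}\partial_\theta$ with $|\sigma|<\pi/2$. Along $\Gamma_j$,
\[
r_s=\sin\sigma,\qquad\theta_s=\frac{\cos\sigma}{J},\qquad\sigma_s=\frac{J_r}{J}\cos\sigma-\kappa .
\]
By Arzel\`a--Ascoli, a subsequence converges uniformly to a solution of this system with $J=S$ and $\kappa=k$. The limit is a closed curve of constant curvature in the plane of curvature $-b^2$, and it winds once around the origin. So it is a circle, traversed once, with the origin in its interior. The property in Lemma \ref{convex}(c) passes to the limit. A circle not centered at the origin has a unique point nearest to the origin, and so it fails this property. Hence the limit is $r\equiv R$, $\sigma\equiv0$, and $k=S'(R)/S(R)$.

Thus $\rho_j\to R$ in $C^1$, and Lemma \ref{taylor} applies with $\psi=S'^2-SS''=1$. The comparison circle lies in $B_j$, so $\ell_j^2\le4\pi A_j+b^2A_j^2$ by Lemma \ref{convex}(d). Therefore $\Delta_b(\Gamma_j)\le L_j^2-\ell_j^2\le CE_j$, a contradiction.
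\end{proof}

\section{Preservation of convexity and long time existence}\label{s:exist}

In this section $\cM$ is an arbitrary Hadamard surface and $\Gamma_0$ is convex. We put $r_1=A_0/L_0$.

\begin{lemma}\label{strict}
$\Gamma_t$ is strictly convex for $0<t<\cT$, and $\Omega_t$ contains a ball of radius $r_1$.
\end{lemma}

\begin{proof}
By \eqref{evol} and \eqref{mono}, $\Box\kappa-(\kappa^2+K-h\kappa)\kappa=-hK\ge0$. As $\int\kappa\,ds\ge2\pi$, the strong maximum principle gives $\kappa>0$ for $t>0$. The second claim follows from Lemma \ref{convex}(a) and \eqref{bounds}.
\end{proof}

Since $K$ may be unbounded, we must exclude an escape to infinity in finite time. The next estimate does not depend on the surface.

\begin{lemma}\label{finite}
If $0\le t-t_0<\pi r_1^3/(3L_0)$, then $\Omega_t\cap\Omega_{t_0}\neq\emptyset$. In particular, if $\cT<\infty$ the solution stays in a compact set.
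\end{lemma}

\begin{proof}
Take $B(p,r_1)\subset\Omega_{t_0}$. Write $B_\varrho=B(p,\varrho)$ and let $\ell(\varrho)$ be its perimeter. The nearest point projection onto $\overline{B_{r_1}}$ is $1$-Lipschitz and maps $\Gamma_{t_0}$ onto $\partial B_{r_1}$. So $\ell(r_1)\le L_0$.

Fix $t$. For almost every $\varrho$, the curves $\Gamma_t$ and $\partial B_\varrho$ are transversal. Gauss--Bonnet on the convex set $\Omega_t\cap B_\varrho$ then gives
\[
\int_{\Gamma_t\cap B_\varrho}\kappa\,ds\le2\pi-\int_{B_\varrho}K=\ell'(\varrho).
\]
Let $m(t)=\int_{\Omega_t}(r_1-r)_+\,dA$, where $r$ is the distance to $p$. Since $h>0$,
\[
m'(t)\ge-\int_{\Gamma_t}(r_1-r)_+\,\kappa\,ds=-\int_0^{r_1}\!\!\int_{\Gamma_t\cap B_\varrho}\kappa\,ds\,d\varrho\ge-\ell(r_1)\ge-L_0 .
\]
Also $m(t_0)=\int_0^{r_1}|B_\varrho|\,d\varrho\ge\pi r_1^3/3$. So $m(t)>0$ in the stated range, and $\Omega_t$ meets $B_{r_1}$. The last claim follows by iteration and \eqref{bounds}.
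\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)--(3)]
Part (1) is Lemma \ref{strict}, and (3) follows from (2) and Theorem \ref{asym}. To prove (2), suppose that $\cT<\infty$. By Lemma \ref{finite} all $\Omega_t$ lie in a closed ball, on which $K\ge-b^2$ for some $b>0$.

Take $B(p,r_1)\subset\Omega_{t_0}$ and let $r$ be the distance to $p$. While $p$ is inside $\Omega_t$, Hessian comparison gives $\kappa\le b\coth(br)$ at a minimum point of $r$ on $\Gamma_t$. Hence $\partial_tr=h-\kappa\ge-b\coth(br)$ there. It follows that $B(p,r_1/2)\subset\Omega_t$ for $t_0\le t<\min\{\cT,t_0+\tau\}$, where $\tau=r_1/(2b\coth(br_1/2))$. We choose $t_0>\cT-\tau$.

Let $X=\nabla(r^2/2)$, a smooth field with $\nabla X\ge0$, and let $w=\ip{X,N}$. By Lemma \ref{convex}(b), there is a constant $c_0>0$ with $2c_0\le w\le C$ on $[t_0,\cT)$. From \eqref{evol},
\[
\Box w=\kappa^2w+h\ip{\nabla_NX,N}-2\kappa\ip{\nabla_TX,T}-\ip{\nabla^2_{T,T}X,N}\ge\kappa^2w-C(1+\kappa),
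\]
and $\Box\kappa\le\kappa^3+b^2h$. At a spatial maximum of $W=\kappa/(w-c_0)$ we have $h\le\max\kappa\le CW$, and so
\[
\partial_tW\le\frac{(w-c_0)\Box\kappa-\kappa\,\Box w}{(w-c_0)^2}
\le\frac{-c_0\kappa^3+C(h+\kappa+\kappa^2)}{(w-c_0)^2}\le-cW^3+C(1+W^2).
\]
Thus $\kappa$ is bounded. By Lemma \ref{higher} and \eqref{evol}, $\gamma(\cdot,t)$ converges smoothly to an immersion as $t\to\cT$. The limit has $w\ge2c_0$ and winds once around $p$, so it is an embedded radial graph. The solution can therefore be continued, which is a contradiction.
\end{proof}

\section{Confinement and convergence}\label{s:conf}

\subsection{Limit curves and a trapping lemma}
In this subsection we consider a global solution with $K$ bounded below on $\bigcup_t\Omega_t$.

\begin{lemma}\label{compact}
If $t_j\to\infty$ and all $\Omega_{t_j}$ meet one compact set, then a subsequence of $\Gamma_{t_j}$ converges in $C^2$ to an embedded curve of constant curvature, with length $L_\infty$ and area $A_\infty$. If the solution stays in a compact set, the convergence is in $C^\infty$.
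\end{lemma}

\begin{proof}
By Theorem \ref{asym} the curves are eventually convex. Along a subsequence, $\kappa$ converges uniformly to a constant and, by Lemma \ref{convex}(a), all $\Omega_{t_j}$ contain a fixed ball. By Lemma \ref{convex}(b), the radial functions $\rho_j$ about its center are bounded in $C^1$. Now $\rho_j''$ is a smooth function of $(\theta,\rho_j,\rho_j',\kappa)$, so the $\rho_j$ are bounded in $C^2$ and subconverge first in $C^1$ and then in $C^2$. The last claim follows from Lemma \ref{higher}.
\end{proof}

We call the curves obtained in this way \emph{limit curves}. Let $|\Omega\triangle\Omega'|$ denote the area of a symmetric difference.

\begin{lemma}\label{trap}
Suppose that there are $\nu\in(0,\frac12]$, $\delta\in(0,A_0)$, $C>0$ and times $t_j\to\infty$ such that
\begin{equation}\label{loj}
f(t)^{1-\nu}\le C\sqrt{E(t)}
\end{equation}
whenever $t\ge t_j$ and $|\Omega_t\triangle\Omega_{t_j}|\le\delta$ for some $j$. Then the solution stays in a compact set and converges in $C^\infty$. If $\nu=\frac12$, the convergence is exponential in every $C^m$.
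\end{lemma}

\begin{proof}
If $f$ vanishes at some time, then so does $E$ from that time on, and the solution is stationary. So assume $f>0$. Take $j$ large, and let $[t_j,t^*)$ be the maximal interval on which $|\Omega_t\triangle\Omega_{t_j}|<\delta$. On this interval, $f'\le-cE$ and \eqref{loj} give $-(f^\nu)'\ge c\sqrt E$. Hence, for $t_j\le t\le t'<t^*$,
\begin{equation}\label{sweep}
|\Omega_t\triangle\Omega_{t'}|\le\int_t^{t'}\!\!\int|F|\,ds\,d\tau\le C\int_t^{t'}\sqrt E\,d\tau\le Cf(t)^\nu ,
\end{equation}
with $C$ independent of $j$. Fix $j$ with $Cf(t_j)^\nu<\delta$. Then $t^*=\infty$. Since $\delta<A_0$, every later $\Omega_t$ meets $\Omega_{t_j}$, so the solution stays in a compact set. By \eqref{sweep} there is only one limit curve, and Lemma \ref{compact} gives smooth convergence.

If $\nu=\frac12$, then $f'\le-cf$. By \eqref{sweep} the radial functions converge exponentially in $L^1$. They are bounded in every $C^m$, so interpolation completes the proof.
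\end{proof}

\begin{cor}\label{local}
Let $\Gamma_*$ be a limit curve. If \eqref{loj} holds at all large times at which $\Gamma_t$ is sufficiently $C^2$-close to $\Gamma_*$, then $\Gamma_t\to\Gamma_*$ in $C^\infty$. The convergence is exponential if $\nu=\frac12$.
\end{cor}

\begin{proof}
By Lemma \ref{compact}, if $t$ is large and $|\Omega_t\triangle\Omega_*|$ is small, then $\Gamma_t$ is $C^2$-close to $\Gamma_*$. Apply Lemma \ref{trap} with $\Gamma_{t_j}\to\Gamma_*$ and $\delta$ small.
\end{proof}

We also note that, for $b\ge 0$, the deficit $\Delta_b(t)$ exceeds its limit by at least $2L_\infty(L-L_\infty)+4\pi(A_\infty-A)$. Thus
\begin{equation}\label{fdelta}
\lim_{t\to\infty}\Delta_b(t)\ge0\quad\Longrightarrow\quad f\le C\Delta_b .
\end{equation}

\subsection{No escape to infinity}

\begin{thm}\label{confined}
If $K\to-\infty$ at infinity, or if \eqref{infty} holds, then every global solution stays in a compact set.
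\end{thm}

\begin{proof}
Suppose that $K\to-\infty$, and take $c>L_0/A_0$. By \eqref{bol} and \eqref{bounds}, every $\Omega_t$ meets the compact set $\{K\ge-c^2\}$. The diameter bound gives the claim.

Now assume \eqref{infty}, so that $K$ is bounded and Theorem \ref{asym} applies. If the claim fails, there are times $t_j\to\infty$ such that $\Omega_{t_j}$ tends to infinity. Then $\max_{\Omega_{t_j}}K\to-b^2$, and \eqref{bol} shows that $\lim\Delta_b(t)\ge0$. By \eqref{fdelta}, $f\le C\Delta_b$.

Let $j$ be large, $t\ge t_j$ and $|\Omega_t\triangle\Omega_{t_j}|\le A_0/2$. Then $\Omega_t$ meets $\Omega_{t_j}$. So $-b^2\le K\le-b^2+\varepsilon$ within distance $L_0$ of $\Omega_t$, where $\varepsilon$ is given by Proposition \ref{reverse}. By Theorem \ref{asym}, $\Gamma_t$ is convex and $|\kappa-\kb|\le\varepsilon$. Proposition \ref{reverse} now gives $f\le C\Delta_b\le CE$. By Lemma \ref{trap} the solution stays in a compact set, a contradiction.
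\end{proof}

\subsection{Analytic surfaces}
Together with Theorem \ref{confined} and Lemma \ref{compact}, the next result proves Theorem \ref{main}(4).

\begin{thm}\label{analytic}
Let $g$ be real analytic. A global solution with $K$ bounded below on $\bigcup_t\Omega_t$ either escapes to infinity or converges in $C^\infty$ to a curve of constant curvature.
\end{thm}

\begin{proof}
Let $\mathcal X=H^2(\Sp)\times\R$ and $\mathcal Y=L^2(\Sp)\times\R$. We use the following case of the \L ojasiewicz--Simon inequality \cite[Theorem 2]{FM}. Let $\mathcal G$ be a $C^2$ function near $x_*\in\mathcal X$ whose $L^2$ gradient $\mathcal N$ is an analytic map into $\mathcal Y$. Assume that $\mathcal N(x_*)=0$ and that $\mathcal N'(x_*)$ is Fredholm of index zero. Then $|\mathcal G(x)-\mathcal G(x_*)|^{1-\nu}\le C\|\mathcal N(x)\|_{\mathcal Y}$ near $x_*$, for some $\nu\in(0,\frac12]$.

If the solution does not escape, it has a limit curve $\{r=\rho_*(\theta)\}$, of curvature $k_*$ say. Near $x_*=(\rho_*,k_*)$, set
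\[
\mathcal G(\rho,k)=L(\rho)-L_\infty+k\,(A_\infty-A(\rho)),\qquad
\mathcal N(\rho,k)=\big((\kappa_\rho-k)J(\rho,\cdot),\ A_\infty-A(\rho)\big).
\]
The curvature has the form $\kappa_\rho=-a_1\rho''+a_2$, where $a_1>0$ and $a_2$ are analytic functions of $(\theta,\rho,\rho')$. Since $H^1(\Sp)$ is a Banach algebra of continuous functions, $\mathcal N$ is analytic. Its derivative is an elliptic operator on $\Sp$ up to terms of finite rank, so it is Fredholm of index zero.

Evaluate the inequality at $\Gamma_t$ and $k=\kb(t)$, for $t$ large and $\Gamma_t$ close to the limit curve. There $\mathcal G\ge cf$ and $\|\mathcal N\|_{\mathcal Y}\le C(\sqrt E+f)$. Hence $f^{1-\nu}\le C\sqrt E+Cf$. As $f\to0$, the last term can be absorbed, and Corollary \ref{local} applies.
\end{proof}

\section{Rotationally symmetric Hadamard surfaces}\label{s:rot}

In this section $g=dr^2+\varphi(r)^2d\theta^2$ about a pole $o$, so that $K=-\varphi''/\varphi$.

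\subsection{Curves of constant curvature}
For strictly decreasing $K$ the following classification is known \cite{Ri}. We include a proof of the version that we need.

\begin{lemma}\label{class}
Let $\Gamma=\partial\Omega$ be an embedded closed curve of constant curvature $k$ which is not a circle about $o$. Assume that $K$ is non-increasing, or that $K$ is non-decreasing and $o\notin\Omega$. Then $K$ is constant on $\Omega$, and $\Omega$ is a geodesic ball.
\end{lemma}

\begin{proof}
By Gauss--Bonnet, $k>0$. Put $x=\int_0^r\varphi$ and write $\varphi^2=q(x)$. Then $q$ is smooth on $[0,\infty)$, with $q(0)=0$, $q'(0)=2$ and $q''=-2K$. The field $X=\varphi\,\partial_r=\nabla x$ satisfies $\nabla X=\varphi'\,\mathrm{Id}$. So $y=\ip{X,N}$ satisfies $y_s=kx_s$, and along $\Gamma$ we have, for a constant $y_0$,
\[
y=kx+y_0,\qquad x_s^2=P(x):=q-y^2,\qquad x_{ss}=\tfrac12P'(x),\qquad\theta_s=y/q .
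\]
Thus $x$ oscillates periodically between two simple zeros $x_\pm=m\pm\delta$ of $P$. Write
\[
P(x)=\lambda(x)(x-x_-)(x_+-x),\qquad x\ge0 .
\]
Then $\lambda>0$ on $[x_-,x_+]$. Also $\lambda(x)=k^2-q[x_-,x_+,x]$, where the bracket is the second divided difference. By the integral formula for divided differences, $\lambda$ is monotone in the same sense as $K$. On any interval where $\lambda$ is constant, $q$ is quadratic and $K$ is constant.

Substitute $x=m+\delta\cos\tau$, so that $y=a+k\delta\cos\tau$ with $a=km+y_0$. The change of $\theta$ over one period is
\[
\Theta[\lambda]=\int_0^{2\pi}\frac{y\,d\tau}{\sqrt\lambda\,(y^2+\lambda\delta^2\sin^2\tau)} .
\]
The integrand is $y$ times a strictly decreasing function of $\lambda$. For a constant $\lambda_0>0$, it is the real part of $\lambda_0^{-1/2}(y+i\sqrt{\lambda_0}\,\delta\sin\tau)^{-1}$. Residues, or direct integration when $a=k\delta$, give
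\[
\Theta[\lambda_0]=\begin{cases}
0,&|a|<k\delta,\\
\pi/(\lambda_0\delta),&a=k\delta,\\
2\pi\big(\lambda_0(a^2-k^2\delta^2+\lambda_0\delta^2)\big)^{-1/2},&a>k\delta .
\end{cases}
\]

\emph{Case 1: $o\notin\Omega$.} Here $\Theta[\lambda]=0$, so $y$ changes sign at some $x_0\in(x_-,x_+)$ and $|a|<k\delta$. Take $\lambda_0=\lambda(x_0)$. As $\lambda$ is monotone, the difference between the integrands of $\Theta[\lambda]$ and $\Theta[\lambda_0]$ does not change sign. Both integrals vanish, so $\lambda\equiv\lambda_0$ on $[x_-,x_+]$.

In the other two cases $K$ is non-increasing, and $y\ge0$ on $\Gamma$ by convexity. We take $\lambda_0=\lambda(0)$. Then $\Theta[\lambda]\ge\Theta[\lambda_0]$, with equality only if $\lambda\equiv\lambda_0$ on $[0,x_+]$.

\emph{Case 2: $o\in\Gamma$.} Now $x_-=y_0=0$ and $a=k\delta$. The curve consists of one period, and $\Theta[\lambda]=\pi$. From $P'(0)=2$ we get $\lambda_0\delta=1$. So $\Theta[\lambda_0]=\pi$, and equality holds.

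\emph{Case 3: $o$ is interior to $\Omega$.} Now $a>k\delta$, and $\Theta[\lambda]=2\pi/n$ for an integer $n\ge1$. On $[0,x_-)$ we have $\lambda>0$, hence $P<0$ and $y\neq0$. So $y_0>0$. Evaluating $P$ and $P'$ at $0$, and using $\lambda'(0)\le0$, we get
\[
y_0^2=\lambda_0x_-x_+,\qquad 2-2ky_0=2m\lambda_0-\lambda'(0)x_-x_+\ge2m\lambda_0 .
\]
Since $a^2-k^2\delta^2=(kx_-+y_0)(kx_++y_0)$, it follows that
\[
\lambda_0(a^2-k^2\delta^2+\lambda_0\delta^2)=(ky_0+m\lambda_0)^2\le1 .
\]
Hence $\Theta[\lambda_0]\ge2\pi\ge\Theta[\lambda]$, and equality holds again.

In every case $K$ is constant on $\Omega$. The developing map into the model plane sends $\Gamma$ to a circle, covered once by Gauss--Bonnet. So the convex set $\Omega$ is isometric to a round disc, and it is a geodesic ball.
\end{proof}

\subsection{Convergence to a geodesic circle}

\begin{proof}[Proof of Theorem \ref{main}(5)]
As $K$ is non-increasing, Theorem \ref{confined} applies and the solution stays in a compact set. We distinguish three cases according to its limit curves. If $K$ is strictly decreasing, Lemma \ref{class} shows that the first case occurs.

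\emph{Case 1: some limit curve is a circle $\{r=R\}$, and $K$ is not constant on $[0,R]$.} The function $\psi=\varphi'^2-\varphi\varphi''$ satisfies $\psi(0)=1$ and $\psi'=\varphi^2K'$. So $\psi(R)<1$. Let $I(a)$ be the length of the circle about $o$ of area $a$. Then $I'=\varphi'/\varphi>0$ and $L_\infty=I(A_\infty)$, so $f\le C(L-I(A))$. By Lemma \ref{taylor}, arguing by contradiction, $L-I(A)\le CE$ for all convex curves sufficiently $C^2$-close to the circle. Corollary \ref{local} gives exponential convergence.

If Case 1 does not occur, then by Lemma \ref{class} each limit curve bounds a geodesic ball of constant curvature $-b^2$. The number $b\ge0$ is determined by $L_\infty^2=4\pi A_\infty+b^2A_\infty^2$. So $b$ and the radius $R$ are the same for all limit curves, and $\Delta_b(t)\to0$.

\emph{Case 2: $K\ge-b^2$ in a neighbourhood of one of these balls.} When $\Gamma_t$ is close to its boundary, the incenters of $\Omega_t$ are close to its center, and Proposition \ref{reverse} applies. With \eqref{fdelta} we get $f\le CE$. Corollary \ref{local} again gives exponential convergence.

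\emph{Case 3: neither of the above.} Then $\{K\ge-b^2\}=\{r\le r_2\}$ for some finite $r_2$, and every limit ball touches the boundary of this set from inside. All centers thus lie on the circle $\{r=d\}$, where $d=r_2-R$. If $d=0$ the limit curve is unique, so assume $d>0$.

Let $z(t)$ be the center of the smallest ball containing $\Omega_t$. It depends continuously on $t$. By Lemma \ref{compact}, $r(z(t))\to d$, and the Hausdorff distance from $\Omega_t$ to $B(z(t),R)$ tends to $0$. We must show that a continuous lift $\theta(t)$ of the polar angle of $z(t)$ converges.

Suppose that it does not. For every small $\eta>0$ there are then intervals $[s_j,t_j]$, with $s_j\to\infty$, on which $|\theta(t)-\theta(s_j)|\le\eta$, with equality at $t=t_j$. Along a subsequence, $\Gamma_{s_j}$ and $\Gamma_{t_j}$ converge smoothly to circles with centers $z_-\ne z_+$. Let $z_0$ be the midpoint of the short arc of $\{r=d\}$ between them. The reflection in the geodesic through $o$ and $z_0$ is an isometry which exchanges $z_-$ and $z_+$.

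For $\eta$ small and $j$ large, $z_0$ is interior to $\Omega_t$ for all $t\in[s_j,t_j]$. So $\Gamma_t$ is a graph $\rho(\vartheta,t)$ in polar coordinates about $z_0$. We choose them so that the reflection is $\vartheta\mapsto-\vartheta$ and $z_-$ lies in a direction $\vartheta_-\in(0,\pi)$. The functions $\rho(\vartheta,t)$ and $\rho(-\vartheta,t)$ solve the same quasilinear parabolic equation, with the same $h(t)$. Hence
\[
w(\vartheta,t)=\rho(\vartheta,t)-\rho(-\vartheta,t)
\]
solves a linear homogeneous parabolic equation with bounded coefficients on $[0,\pi]\times[s_j,t_j]$, and it vanishes at $\vartheta=0,\pi$.

The ball $B(z_-,R)$ has constant curvature. By the law of cosines, its radial function about $z_0$ depends only on the angle $\beta\in[0,\pi]$ to the direction $\vartheta_-$, and has negative derivative for $0<\beta<\pi$. So, for this ball, $w>0$ on $(0,\pi)$ and $w_\vartheta(0)>0>w_\vartheta(\pi)$. By $C^1$ convergence, $w(\cdot,s_j)\ge0$ for large $j$. The maximum principle gives $w(\cdot,t_j)\ge0$. But for $B(z_+,R)$ we have $w(\pi/2)<0$, a contradiction.

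Thus $z(t)$ converges. The limit curve is unique, and Lemma \ref{compact} gives convergence in $C^\infty$.
\end{proof}

\section{Escape to infinity and failure of convergence}\label{s:ex}

\subsection{Increasing Gauss curvature}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Here $K=K(r)\ge K(0)$. We claim that every convex curve with
\begin{equation}\label{esc}
L_0^2<4\pi A_0-K(L_0/2)A_0^2
\end{equation}
escapes to infinity. Otherwise there is a limit curve $\partial\Omega_*$, and $o\in\Omega_*$ by Lemma \ref{class}. Then $\Omega_*\subset\{r\le L_0/2\}$, where $K\le K(L_0/2)$. By \eqref{bol}, $L_\infty^2\ge4\pi A_\infty-K(L_0/2)A_\infty^2$. This contradicts \eqref{esc}, because $L_\infty\le L_0$ and $A_\infty\ge A_0$.

A geodesic ball of area $A_0$ has radius at most $\sqrt{A_0/\pi}$. By Lemma \ref{convex}(d), its perimeter is at most $\Lambda=(4\pi A_0-K(0)A_0^2)^{1/2}$. If its center is farther than $\Lambda/2+\sqrt{A_0/\pi}$ from $o$, the minimum of $K$ on it exceeds $K(L_0/2)$. Then Lemma \ref{convex}(d) gives \eqref{esc}.
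\end{proof}

\subsection{A solution whose curvature has no limit}
The idea is to build a corridor along which the length of a curve of constant curvature and fixed area decreases, while its curvature oscillates.

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
On $\R^2$ we consider metrics
\[
g=\frac{dx^2}{q}+q\,dz^2,\qquad q=q(x,z)>0\ \text{ even in }x .
\]
Their area element is $dx\,dz$, and $K=-\frac12\big(q_{xx}+(1/q)_{zz}\big)$. The choice $q=1+x^2$ gives the hyperbolic plane. We call a curve \emph{symmetric} if it is invariant under $x\mapsto-x$. A symmetric convex curve meets the axis $\{x=0\}$ orthogonally in two points. If $q$ is varied in the direction $\chi$, the length of a fixed curve $\Gamma$ has derivative
\[
\Lambda_\Gamma(\chi)=\int_\Gamma\frac{\chi}{2q}\Big(qz_s^2-\frac{x_s^2}{q}\Big)ds .
\]
Fix $k_0>1$. Let $\ell_0$ and $A_0$ be the length and area of the hyperbolic circle of curvature $k_0$, and put $L_1=(4\pi A_0+2A_0^2)^{1/2}$.

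\emph{Step 1: metrics independent of $z$.} For small $\omega\in\R^2$ let
\[
q_\omega=1+x^2+\omega_1\chi_1(x)+\omega_2\chi_2(x),
\]
where $\chi_1,\chi_2$ are smooth even functions with compact support in $\{|x|<(k_0^2-1)^{-1/2}\}$. Consider the arc of constant curvature $k$ that leaves the axis orthogonally. As in Lemma \ref{class}, now with $X=q\,\partial_x$, it satisfies $\ip{X,N}=kx$ and $x_s^2=q-k^2x^2$. For $(k,\omega)$ near $(k_0,0)$ it returns to the axis, necessarily at a right angle. With its mirror image it forms a closed curve, which depends smoothly on $(k,\omega)$.

Let $a(k,\omega)$ be the area of this curve. Since $a(k,0)=2\pi(k/\sqrt{k^2-1}-1)$, we have $\partial_ka\ne0$. So we may parametrize these curves by $(A,\omega)$ near $(A_0,0)$, with curvature $k(A,\omega)$ and length $\ell(A,\omega)$. The area element does not depend on $\omega$, so the first variation formula gives
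\[
\partial_A\ell=k,\qquad\partial_{\omega_i}\ell=\Lambda(\chi_i),
\]
where $\Lambda$ is evaluated on the curve in question. At $\omega=0$, this yields
\[
\partial_{\omega_i}\ell=\int_0^\infty\chi_iD\,dx,\qquad
\partial_{\omega_i}k=\partial_Ak\int_0^\infty\chi_i\,\partial_kD\,dx,\qquad
D=\frac{2(2k^2x^2-q)}{q^2\sqrt{q-k^2x^2}} .
\]
As $x\to0$ we have $D\to-2$ and $\partial_kD\sim6kx^2$, so these two functions are linearly independent. We can therefore choose $\chi_1,\chi_2$ so that $\omega\mapsto(\ell,k)(A_0,\omega)$ is a local diffeomorphism at $0$. From now on $A=A_0$, and we write $\Gamma(\omega)$, $\ell(\omega)$, $k(\omega)$.

\emph{Step 2: the surface.} For small $\eta,\varepsilon>0$ define $\omega(\sigma)$, $\sigma\in\R$, and $q$ by
\begin{gather*}
\ell(\omega(\sigma))=\ell_0-\eta\arctan\sigma,\qquad k(\omega(\sigma))=k_0+\eta\sin\sigma,\\
\sigma(z)=\operatorname{arsinh}(\varepsilon z),\qquad q(x,z)=q_{\omega(\sigma(z))}(x).
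\end{gather*}
The function $\omega(\sigma)$ and each of its derivatives are $O(\eta)$. The metric is complete, and it is hyperbolic outside a strip. It has $|K+1|\le C\eta$, and all covariant derivatives of $K$ are bounded. We take $\eta$ so small that $|K+1|\le\min\{\delta,\frac12\}$.

Put $\mu=\sigma'=\varepsilon/\cosh\sigma$, so that $|\mu'|\le\mu^2$. Given $z_0$, let $\sigma_0,\mu_0,\omega_0$ be the values of $\sigma,\mu,\omega$ there. On $\{|z-z_0|\le 2L_1\}$ we have
\begin{equation}\label{frozen}
\|q-q_{\omega_0}\|_{C^1}\le C\eta\mu_0,\qquad
q_z=\mu_0\Big(\sum_i\omega_i'(\sigma_0)\chi_i+O(\eta\mu_0)\Big).
\end{equation}
Here and below the constants do not depend on $\eta,\varepsilon,z_0$.

\emph{Step 3: curves of almost constant curvature.} Let $\Gamma$ be symmetric and convex, with area $A_0$ and length at most $L_1$. Let $(0,z_0)$ be its point on the axis with smaller $z$, and put $e=\max|\kappa-\kb|$. Place $\Gamma(\omega_0)$ so that its corresponding point is also $(0,z_0)$. We claim that, if $\eta,\varepsilon,e$ are small, then
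\begin{equation}\label{close}
|\kb-k(\omega_0)|+\operatorname{dist}_{C^1}(\Gamma,\Gamma(\omega_0))\le C(\eta\mu_0+e).
\end{equation}

The half of $\Gamma$ in $\{x\ge0\}$ solves the equation $\nabla_TT=-\kappa N$, and $\kb$ is bounded by Gauss--Bonnet. As $\eta,\varepsilon,e\to0$, such halves subconverge, after translation in $z$, to an arc of constant curvature in the hyperbolic half-plane $\{x\ge0\}$. This arc meets the axis orthogonally at both ends and cuts off area $A_0/2$. It is thus a half circle of curvature $k_0$, which shows that $\kb$ is close to $k_0$.

By \eqref{frozen} and Gronwall's inequality, the half of $\Gamma$ is within $C(\eta\mu_0+e)$ in $C^1$ of the arc of curvature $\kb$ for $q_{\omega_0}$. That arc returns to the axis transversally, so $|a(\kb,\omega_0)-A_0|\le C(\eta\mu_0+e)$. Since $\partial_ka\ne0$, \eqref{close} follows.

\emph{Step 4: no such curve has constant curvature.} Suppose that $e=0$. Translation in $z$ preserves area, so the first variation of the length of $\Gamma$ under it vanishes. By \eqref{frozen}, \eqref{close} and Step 1,
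\[
0=\Lambda_\Gamma(q_z)=\mu_0\Big(\frac{d}{d\sigma}\ell(\omega(\sigma))\Big|_{\sigma_0}+O(\eta\mu_0)\Big)
=\mu_0\eta\Big(-\frac1{1+\sigma_0^2}+O(\mu_0)\Big).
\]
But $\mu_0\le2\varepsilon/(1+\sigma_0^2)$, so this is impossible when $\varepsilon$ is small. We fix such $\eta$ and $\varepsilon$.

\emph{Step 5: the solution.} Start the area-preserving flow at a geodesic circle of area $A_0$ centered on the axis. Its length is at most $L_1$ by Lemma \ref{convex}(d). The solution is global and convex, and it is symmetric by uniqueness. By Step 4 it has no limit curve, so it escapes to infinity by Lemma \ref{compact}.

The coordinate $z_0(t)$ of Step 3 is continuous, and $|z_0(t)|\to\infty$. Hence $\mu_0\to0$, while $e\to0$ by Theorem \ref{asym}. Since $h=\kb$, \eqref{close} gives
\[
h(t)=k_0+\eta\sin\sigma(z_0(t))+o(1).
\]
As $\sigma(z_0(t))$ is continuous and tends to $+\infty$ or $-\infty$, every point of $[k_0-\eta,k_0+\eta]$ is a limit point of $h$.
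\end{proof}

\begin{thebibliography}{99}

\bibitem{ACR} S. Albert-Nicl\`os and E. Cabezas-Rivas, \emph{Constrained curvature flows on pinched Hadamard surfaces}, arXiv preprint, April 2026.

\bibitem{AF} N. D. Alikakos and A. Freire, \emph{The normalized mean curvature flow for a small bubble in a Riemannian manifold}, J. Differential Geom. 64 (2003), 247--303.

\bibitem{CM} E. Cabezas-Rivas and V. Miquel, \emph{Volume preserving mean curvature flow in the hyperbolic space}, Indiana Univ. Math. J. 56 (2007), 2061--2086.

\bibitem{CG} B. Chow and R. Gulliver, \emph{Aleksandrov reflection and nonlinear evolution equations, I: The $n$-sphere and $n$-ball}, Calc. Var. Partial Differential Equations 4 (1996), 249--264.

\bibitem{FM} P. M. N. Feehan and M. Maridakis, \emph{\L ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces}, J. Reine Angew. Math. 765 (2020), 35--67; arXiv:1510.03817.

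\bibitem{Fu} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. 314 (1989), 619--638.

\bibitem{Gage83} M. Gage, \emph{An isoperimetric inequality with applications to curve shortening}, Duke Math. J. 50 (1983), 1225--1229.

\bibitem{Gage86} M. Gage, \emph{On an area-preserving evolution equation for plane curves}, Contemp. Math. 51 (1986), 51--62.

\bibitem{GP} L. Gao and S. Pan, \emph{Star-shaped centrosymmetric curves under Gage's area-preserving flow}, arXiv:2105.11930.

\bibitem{HSS} A. G. Hebbar, G. Shao and Q. Sun, \emph{Immortal curve shortening flow on analytic surfaces}, arXiv:2609.10197.

\bibitem{Hu} G. Huisken, \emph{The volume preserving mean curvature flow}, J. Reine Angew. Math. 382 (1987), 35--48.

\bibitem{MZ} L. Ma and A. Zhu, \emph{On a length preserving curve flow}, Monatsh. Math. 165 (2012), 57--78.

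\bibitem{MHH} F. Morgan, M. Hutchings and H. Howards, \emph{The isoperimetric problem on surfaces of revolution of decreasing Gauss curvature}, Trans. Amer. Math. Soc. 352 (2000), 4889--4909.

\bibitem{MJ} F. Morgan and D. L. Johnson, \emph{Some sharp isoperimetric theorems for Riemannian manifolds}, Indiana Univ. Math. J. 49 (2000), 1017--1041.

\bibitem{Os} R. Osserman, \emph{Bonnesen-style isoperimetric inequalities}, Amer. Math. Monthly 86 (1979), 1--29.

\bibitem{Ri} M. Ritor\'e, \emph{Constant geodesic curvature curves and isoperimetric domains in rotationally symmetric surfaces}, Comm. Anal. Geom. 9 (2001), 1093--1138.

\bibitem{Si} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem{Tso} K. Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. 38 (1985), 867--882.

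\bibitem{WY} Y. Wei and B. Yang, \emph{Volume preserving flows for convex curves and surfaces in the hyperbolic space}, J. Funct. Anal. 283 (2022), 109685.

\end{thebibliography}

\end{document}
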